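# Complexity of the list matrix partition problem: a dichotomy for cut-free matrices

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $M$ be a symmetric matrix over $\{0,1,*\}$. In the List $M$-Partition problem we are given a graph whose vertices have lists of rows of $M$. We have to place every vertex in a part from its list, so that each entry $0$ forbids all edges, and each entry $1$ forces all edges, between the corresponding parts. Feder and Hell [SICOMP 2006] proved that every such problem is NP-complete or solvable in time $n^{O(\log n)}$. It is a long-standing question whether the second alternative can be made polynomial.

We answer this question in the affirmative for all *cut-free* matrices, of any size. Roughly speaking, these are the matrices that contain no pattern resembling a clique cutset or a skew partition. They include all list homomorphism problems and the stubborn problem. For arbitrary $M$ we do not resolve the question, but we confine the quasi-polynomial cost to the vertices whose lists take part in such a pattern.

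The usual branching method cannot give this result, as it implicitly constructs clique–stable set separators, which may need size $n^{\Omega(\log n)}$. Instead, we run a local consistency algorithm for all pairs of a clique and an independent set at once, and store its intermediate results as representative sets of polynomial size.

## 1 Introduction

Many classical graph problems ask for a partition of the vertex set with prescribed adjacencies. In $k$-Coloring all parts must be independent. A split graph is partitioned into a clique and an independent set. A clique cutset is a clique that separates two other parts. Some of these problems are easy and some are hard, and it is natural to look for the boundary within a common framework.

**Matrix partitions.** Such a framework was introduced in 1999 by Feder, Hell, Klein, and Motwani [12]. Fix a symmetric $m\times m$ matrix $M$ over $\{0,1,*\}$. An instance of List $M$-Partition is an $n$-vertex graph $G$ with lists $L(v)\subseteq[m]$. A *solution* is a mapping $\varphi$ with $\varphi(v)\in L(v)$ for every vertex $v$, such that for all distinct $u,v$,
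$$uv\in E(G)\ \Rightarrow\ M_{\varphi(u)\varphi(v)}\ne0,\qquad uv\notin E(G)\ \Rightarrow\ M_{\varphi(u)\varphi(v)}\ne1 .$$
In particular, part $a$ is a clique if $M_{aa}=1$, and an independent set if $M_{aa}=0$.

If $M$ has no entry $1$, we obtain a list homomorphism problem. These were classified by Feder, Hell, and Huang [11]. Once both $0$ and $1$ appear, the non-edges also impose constraints, and the problem is no longer an ordinary constraint satisfaction problem (CSP). For general $M$, Feder and Hell [10] proved a *quasi-dichotomy*: the problem is NP-complete or solvable in time $n^{O(\log n)}$. This leaves the following question, see also the survey by Hell [17].

**Question 1** ([10, 12]). *Is every List $M$-Partition problem polynomial-time solvable or NP-complete?*

A positive answer is known for $m\le3$ [12] and for some special families, such as tree-structured matrices [13]. Cameron, Eschen, Hoàng, and Sritharan [8] dealt with $m=4$, except for one problem and its complement. In this *stubborn problem*, parts $1$ and $2$ are independent, part $4$ is a clique, and there are no edges between parts $1$ and $3$. It was shown to be polynomial by Cygan, Pilipczuk, Pilipczuk, and Wojtaszczyk [9], with an algorithm tailored to it. A full dichotomy is known for counting solutions [14], but it does not classify the decision problem.

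**Cliques versus independent sets.** The quasi-polynomial algorithm shrinks the lists by branching, until all solutions are covered by instances of ordinary CSPs. This approach has an inherent limit. Suppose that one part is a clique, another is independent, and a third is unrestricted. Consider a family of list assignments that covers all solutions, in which no list contains both of the first two parts. Such a family gives a *clique–stable set separator*, an object going back to Yannakakis [23]. Bousquet, Lagoutte, and Thomassé [5] made this connection explicit for the stubborn problem. Göös [15] proved that separators may need superpolynomial size, and recently Pabbaraju [21] obtained the optimal bound $n^{\Omega(\log n)}$.

**Our results.** We show that the need to separate cliques from independent sets is never an obstacle to a polynomial-time algorithm, whatever other constraints $M$ imposes.

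For $A,B\subseteq[m]$, let $M[A,B]$ be the submatrix with rows $A$ and columns $B$. Following [14], we call it *pure* if it does not contain both a $0$ and a $1$. A *cut pattern* is a quadruple $(a,b,c,d)$ of indices, not necessarily distinct, such that

1. $M_{ab}=0$, $M_{cd}=1$, and $M_{ad}=M_{cb}=*$,
2. both $M[\{a,c\},\{a,c\}]$ and $M[\{b,d\},\{b,d\}]$ are pure.

The two-element sets $\{a,c\}$ and $\{b,d\}$ are the *sides* of the pattern. The basic examples come from clique cutsets, where $c=d$, and from skew partitions, where all four indices are distinct. We say that $M$ is *cut-free* if it has no cut pattern.

**Theorem 1.** *For every cut-free matrix $M$, the List $M$-Partition problem is polynomial-time solvable or NP-complete.*

Every matrix of a list homomorphism problem is cut-free. Here is another class that is easy to describe. It contains the stubborn problem.

**Corollary 2.** *Suppose that $M_{ab}=0$ only if at least one of the parts $a,b$ is independent, and $M_{cd}=1$ only if both parts $c,d$ are cliques. Then List $M$-Partition is polynomial-time solvable or NP-complete.*

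Indeed, one side of any cut pattern would consist of an independent part and a clique part, contrary to condition 2.

We deduce Theorem 1 from a statement about all matrices, which strengthens the theorem of Feder and Hell. For an instance $(G,L)$, let $\kappa$ be the number of vertices whose list contains a side of a cut pattern. If $M$ is cut-free, then $\kappa=0$.

**Theorem 3.** *For every matrix $M$, the List $M$-Partition problem is NP-complete or can be solved deterministically in time $2^{O(\log^2(\kappa+2))}\cdot n^{O(1)}$.*

Let us stress that Question 1 remains open for matrices with a cut pattern.

The proof goes as follows. Suppose we are told a clique and an independent set that contain the vertices placed in clique parts and in independent parts, respectively. Unless the problem is NP-complete, the remaining instance is decided by local consistency. For each intermediate fact of the consistency algorithm, we consider the family of *all* such pairs for which this fact holds. These families may be exponentially large, but they are closed under a partial majority operation. We show that such families have small representative sets, from which we can compute representative sets of their intersections.

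We use several known ideas. The tractability of the underlying CSPs comes from Bulatov [6], Kazda [19], and Barto and Kozik [2]. Maintaining a small generating set while constraints are added is the strategy of Bulatov and Dalmau [7]. Combining three partial witnesses by a majority goes back to Baker and Pixley [1]. We shrink our sets by taking a row basis, as in the rank-based approach [4]. We use the version in which compatibility is expressed by a polynomial, as done for coloring by Jansen and Nederlof [18] and for binary CSPs by Piecyk and Rzążewski [22]. Our polynomial rests on the observation, also used in [23], that a clique meets an independent set in at most one vertex. The main new step is Lemma 13, which makes these tools work together although the majority operation is only partial.

## 2 Notation and preliminaries

The matrix $M$ is fixed, and hidden constants may depend on it. We call the elements of $[m]=\{1,\dots,m\}$ *values*, and write $V=V(G)$. A value $a$ is *free* if $M_{aa}=*$. A set of values is *split* if it contains values $a,c$ with $M_{aa}=0$ and $M_{cc}=1$.

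Let $u,v$ be distinct vertices. A pair of values $(a,b)$ is *allowed* for $(u,v)$ if $uv\in E(G)$ and $M_{ab}\neq0$, or $uv\notin E(G)$ and $M_{ab}\ne1$. We will use the following immediate fact.

$(\star)$ If $M[S,T]$ is pure, then either all pairs in $S\times T$ are allowed for $(u,v)$, or exactly those with $M_{ab}=*$ are.

### 2.1 Constraint satisfaction

Let $\mathbb A$ be a finite relational structure. An instance of $\mathrm{CSP}(\mathbb A)$ consists of variables and constraints, each requiring a tuple of variables to lie in a relation of $\mathbb A$. A *polymorphism* is an operation on the universe of $\mathbb A$ which, applied coordinatewise, preserves every relation.

We only consider structures whose relations are unary or binary, and which contain all unary relations. Their polymorphisms always return one of the arguments. We call such a structure *tame* if it has a binary polymorphism $f$ and a ternary polymorphism $g$, such that every two-element subset $\{x,y\}$ of the universe is of one of the following kinds:

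- a *semilattice pair*, where $f(x,y)=f(y,x)$, and $g(r,s,t)=f(f(r,s),t)$ on $\{x,y\}$;
- a *majority pair*, on which $f$ returns its first argument and $g$ is the majority operation.

Consider an instance with at least three variables. A *consistent system* gives every pair $\{u,v\}$ of distinct variables a non-empty set $P_{uv}$ of assignments to $\{u,v\}$, each satisfying all constraints on these variables. Moreover, for every further variable $w$, each member of $P_{uv}$ must extend to $w$ so that the other two restrictions lie in $P_{uw}$ and $P_{vw}$.

**Theorem 4.** *Let $\mathbb A$ be a finite structure with only unary and binary relations, containing all unary relations.*

*a) (Bulatov [6], Kazda [19]) If $\mathbb A$ is not tame, then $\mathrm{CSP}(\mathbb A)$ is NP-complete.*

*b) (Barto, Kozik [2]; see also [19, 20]) If $\mathbb A$ is tame, then every instance of $\mathrm{CSP}(\mathbb A)$ that has a consistent system has a solution.*

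Statement a) combines Bulatov's three operations proposition with Kazda's proof that affine ("blue") pairs do not occur; both can be found in [19, Sections 3 and 4]. For digraphs the latter fact is due to Hell and Rafiey [16]. Statement b) says that tame structures are solved by $(2,3)$-consistency.

### 2.2 Families of lists

Let $\mathcal L$ be a family of non-empty sets of values. We say that $\mathcal L$ is

- *reduced* if $M[\{a\},B]$ is pure for all $a\in\bigcup\mathcal L$ and $B\in\mathcal L$,
- *cut-free* if no cut pattern has each of its two sides contained in some member of $\mathcal L$.

By $\mathcal L^\circ$ we denote the family of all non-empty subsets of members of $\mathcal L$ that are not split.

**Observation 5.** *Let $\mathcal L$ be reduced, let $A,B\in\mathcal L$, and let $a,c\in A$ and $b,d\in B$. If $M_{ab}=0$ and $M_{cd}=1$, then $M_{ad}=M_{cb}=*$.*

*Proof.* The row $M[\{a\},B]$ contains a $0$, so $M_{ad}\ne1$. The row $M[\{d\},A]$ contains a $1$, so $M_{ad}\neq0$. The argument for $M_{cb}$ is symmetric. $\square$

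**Lemma 6.** *Let $\mathcal L$ be reduced and cut-free.*

*a) For all $S,T\in\mathcal L^\circ$, the matrix $M[S,T]$ is pure.*

*b) If $A\in\mathcal L$ is split and $z,z'\in A$ are free, then $M_{zz'}=*$.*

*Proof.* For a), suppose that $M_{ab}=0$ and $M_{cd}=1$, where $a,c\in S$ and $b,d\in T$. By Observation 5, the quadruple $(a,b,c,d)$ satisfies condition 1 of a cut pattern. So it violates condition 2, say on the side $\{a,c\}$. Both rows of $M[\{a,c\},\{a,c\}]$ are pure, and each contains the entry $M_{ac}$. Hence $\{M_{aa},M_{cc}\}=\{0,1\}$, so $S$ is split, a contradiction.

For b), pick $a,c\in A$ with $M_{aa}=0$ and $M_{cc}=1$. If $M_{zz'}=1$, then Observation 5 gives $M_{az}=M_{az'}=*$. As $z,z'$ are free, $(a,a,z,z')$ is a cut pattern with both sides in $A$. Similarly, if $M_{zz'}=0$, then $(z,z',c,c)$ is such a pattern. $\square$

With $\mathcal L$ we associate a structure $\mathbb A_{\mathcal L}$. Its universe is $\{(S,a): a\in S\in\mathcal L^\circ\}$, and we call $S$ the *sort* of $(S,a)$. It has all unary relations and, for all $S,T\in\mathcal L^\circ$, the binary relation
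$$E_{S,T}=\{((S,a),(T,b)) : a\in S,\ b\in T,\ M_{ab}=*\}.$$
We say that $\mathcal L$ is *tame* if $\mathbb A_{\mathcal L}$ is tame.

### 2.3 Markings and representative sets

A *marking* of $G$ is a function $\sigma:V\to\{0,1,*\}$ such that $\sigma^{-1}(1)$ is a clique and $\sigma^{-1}(0)$ is independent. This is too restrictive if $M$ has several clique parts or several independent parts, as their union need not be a clique or an independent set. We therefore use a wider set.

Let $\Sigma$ be the set of all functions $\sigma:V\to\{0,1,*\}$ such that $\sigma^{-1}(1)$ is a union of at most $m$ cliques and $\sigma^{-1}(0)$ is a union of at most $m$ independent sets. From now on the word *marking* refers to members of $\Sigma$. For every solution $\varphi$, the function $v\mapsto M_{\varphi(v)\varphi(v)}$ is a marking, called the *trace* of $\varphi$. A clique meets an independent set at most once, so
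$$|\sigma^{-1}(1)\cap\tau^{-1}(0)|\le m^2\qquad\text{for all }\sigma,\tau\in\Sigma.\tag{1}$$

Markings $\sigma,\tau$ are *compatible* if there is no vertex $v$ with $\{\sigma(v),\tau(v)\}=\{0,1\}$. Three pairwise compatible markings take at most two distinct symbols at each vertex, so their coordinatewise majority $\operatorname{maj}(\sigma_1,\sigma_2,\sigma_3)$ is defined. However, it need not belong to $\Sigma$. To avoid this, we also record the clique or independent part to which each marked vertex belongs.

A *labeled marking* is a function $x:V\to\{*\}\cup\{a\in[m]:M_{aa}\ne*\}$ such that $x^{-1}(a)$ is a clique if $M_{aa}=1$, and is independent if $M_{aa}=0$. Replacing every label $a$ with $M_{aa}$ gives a marking $\bar x\in\Sigma$. Let $\Lambda$ be the set of labeled markings. For a solution $\varphi$, the *labeled trace* keeps the non-free values of $\varphi$ and puts $*$ elsewhere.

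Three compatible labeled markings may have three different labels at one vertex, and then there is no majority. We remove both difficulties at once by fixing the labels in advance. A *frame* is a pair $\Phi=(G_1,G_0)$ of graphs on $V$, and a *$\Phi$-marking* is a function $\sigma:V\to\{0,1,*\}$ such that $\sigma^{-1}(e)$ is a clique of $G_e$ for $e\in\{0,1\}$. This condition concerns pairs of vertices, so it is preserved by majority. For a reduced instance, though, we can dispense with both labels and frames, because the *solutions* of the instance are themselves closed under a suitable operation. This leads to the following definitions, which are the only ones used in the proofs.

Let $\Omega$ be the set of all functions $\sigma:V\to\{0,1,*\}$ such that

- $\sigma^{-1}(1)$ contains no independent set of $m+1$ vertices, and
- $\sigma^{-1}(0)$ contains no clique of $m+1$ vertices.

We have $\Sigma\subseteq\Omega$. By Ramsey's theorem there is a constant $q=q(m)$ such that
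$$|\sigma^{-1}(1)\cap\tau^{-1}(0)|\le q\qquad\text{for all }\sigma,\tau\in\Omega.\tag{2}$$
Compatibility and majority are defined on $\Omega$ as above.

**Definition 7 (Closed family).** A family $F\subseteq\Omega$ is *closed* if $\operatorname{maj}(\sigma_1,\sigma_2,\sigma_3)\in F$ for all pairwise compatible $\sigma_1,\sigma_2,\sigma_3\in F$.

**Definition 8 (Representative set).** A *pin* is a condition $\sigma(v)=e$, where $v\in V$ and $e\in\{0,1,*\}$. A *test* consists of at most two pins and at most six members of $\Omega$. A function $\sigma\in\Omega$ *passes* the test if it satisfies the pins and is compatible with each of these members. A set $R\subseteq F$ *represents* $F$ if every test passed by some member of $F$ is passed by some member of $R$.

Representation is transitive. If $R_i$ represents $F_i$ for each $i$, then $\bigcup R_i$ represents $\bigcup F_i$. The empty test shows that a representative set of $F$ is empty if and only if $F$ is empty.

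## 3 The dichotomy

### 3.1 Reduction to reduced families

The core of Theorem 3 is the following special case.

**Theorem 9.** *Let $\mathcal L$ be a reduced, cut-free family.*

*a) If $\mathcal L$ is not tame, then List $M$-Partition is NP-complete.*

*b) If $\mathcal L$ is tame, then the instances whose lists all belong to $\mathcal L$ can be solved in polynomial time.*

**(Theorem 9 $\to$ Theorem 3)** By a), we may assume that every reduced, cut-free family is tame. There are finitely many such families. We process an instance $(G,L)$ in two steps, both in the spirit of [10, 12].

*Step 1. Removing cut patterns.* For a side $P$, let $V_P=\{v:P\subseteq L(v)\}$. Suppose that for some cut pattern $(a,b,c,d)$ both $V_{\{a,c\}}$ and $V_{\{b,d\}}$ are non-empty, and pick $u\in V_{\{a,c\}}$.

Setting $L(u)=\{a\}$ lets us delete $b$ from the lists of the neighbors of $u$. Setting $L(u)=\{c\}$ lets us delete $d$ from the lists of its non-neighbors. Every vertex of $V_{\{b,d\}}$ leaves this set in at least one of the two cases. So one of the two assignments at least halves $|V_{\{b,d\}}|$. We branch into making this assignment or deleting its value from $L(u)$.

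Along any branch there are at most $m\kappa$ deletions and $h=O(\log(\kappa+2))$ assignments. Thus we obtain at most $\binom{m\kappa+h}{h}=2^{O(\log^2(\kappa+2))}$ instances. In each of them the non-empty lists form a cut-free family.

*Step 2. Making the family reduced.* We guess the set $D$ of values used by a solution, and for every $a\in D$ a vertex $r_a$ mapped to $a$. There are at most $(n+1)^m$ guesses. We discard those that are not solutions on the guessed vertices.

For every other vertex $v$, we keep in $L(v)$ only those $b\in D$ for which $(a,b)$ is allowed for $(r_a,v)$ for all $a\in D$. Then we remove the guessed vertices, and discard the guess if some list is empty. For $a\in D$, the row $M[\{a\},L(v)]$ now has no $0$ if $r_av\in E(G)$, and no $1$ otherwise. So the lists form a reduced family, which is still cut-free.

The original instance has a solution if and only if one of the resulting instances has. We solve each of them by b). $\square$

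*Proof of Theorem 9 a).* By Theorem 4 a), it suffices to reduce from $\mathrm{CSP}(\mathbb A_{\mathcal L})$. We treat a binary constraint on a repeated variable as a unary one. A variable that occurs in no binary constraint can be checked separately and removed. For every other variable $v$, the binary constraints determine a sort $S_v$; if they disagree, we have a no-instance.

Let $L(v)\subseteq S_v$ consist of the values permitted by the unary constraints on $v$. We define a graph $G$ on the variables as follows. Consider distinct variables $u,v$.

- If $M[S_u,S_v]$ has no $1$, we add the edge $uv$ exactly when $u,v$ share a constraint.
- Otherwise $M[S_u,S_v]$ has no $0$, by Lemma 6 a). We add $uv$ exactly when $u,v$ share no constraint.

In both cases, variables that share a constraint must receive values with entry $*$, and other pairs are unrestricted. So $(G,L)$ is equivalent to the CSP instance. Membership in NP is clear. $\square$

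### 3.2 Algorithm for tame families

From now on $\mathcal L$ is reduced, cut-free, and tame.

**Tools needed for the algorithm.** We need two lemmas, whose proofs are given in Sections 4 and 5. The first provides an operation on values. Its property (P3) is a form of absorption in the sense of Barto and Kozik [3].

**Lemma 10 (The operation).** *There is an operation $p$, defined on all triples $(a_1,a_2,a_3)$ with $\{a_1,a_2,a_3\}\in\mathcal L^\circ$, such that:*

*(P1) $p(a_1,a_2,a_3)\in\{a_1,a_2,a_3\}$;*

*(P2) if $p$ is defined on $\mathbf a=(a_1,a_2,a_3)$ and $\mathbf b=(b_1,b_2,b_3)$, and $M_{a_ib_i}=*$ for all $i$, then $M_{p(\mathbf a)p(\mathbf b)}=*$;*

*(P3) if $a_1,a_2,a_3$ belong to a split member of $\mathcal L$ and at least two of the three arguments are free, then $p(a_1,a_2,a_3)$ is free.*

**Lemma 11 (Intersection).** *There is a number $N=n^{O(1)}$ with the following property. Given sets $R_1,R_2$ that represent closed families $F_1,F_2\subseteq\Omega$, we can compute a set of size at most $N$ that represents $F_1\cap F_2$, in time polynomial in $n+|R_1|+|R_2|$.*

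**The algorithm.**

*Proof of Theorem 9 b).* Let $(G,L)$ be an instance with all lists in $\mathcal L$. We may assume that $n\ge3$. Let $W$ be the set of vertices with split lists. For a function $\sigma:V\to\{0,1,*\}$ define
$$L_\sigma(v)=\begin{cases}\{a\in L(v): M_{aa}\in\{*,\sigma(v)\}\}&\text{if }v\in W,\\ L(v)&\text{otherwise.}\end{cases}$$
Every non-empty $L_\sigma(v)$ belongs to $\mathcal L^\circ$.

**Claim 9.1.** *Let $\sigma_1,\sigma_2,\sigma_3$ be pairwise compatible, with majority $\sigma$, and let $a_i\in L_{\sigma_i}(v)$ for $i\in[3]$. Then $p(a_1,a_2,a_3)$ is defined and belongs to $L_\sigma(v)$.*

*Proof of Claim.* If $v\notin W$, this follows from (P1). So let $v\in W$. By compatibility $\{a_1,a_2,a_3\}$ is not split, so $p$ is defined on the triple.

Suppose that the result $a_j$ is not free, and let $e=M_{a_ja_j}$. By (P3), there is $i\ne j$ such that $a_i$ is not free either. Then $M_{a_ia_i}=e$, so $\sigma_i(v)=\sigma_j(v)=e$. Hence $\sigma(v)=e$ and $a_j\in L_\sigma(v)$. $\blacksquare$

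Next, we need a closed family that contains the traces of all solutions, restricted to $W$. Call $\sigma:V\to\{0,1,*\}$ *admissible* if $\sigma(v)=*$ for all $v\notin W$, and the following holds for each $e\in\{0,1\}$. For every two distinct vertices $u,v\in\sigma^{-1}(e)$, there is a pair $(a,b)\in L(u)\times L(v)$ allowed for $(u,v)$ with $M_{aa}=M_{bb}=e$.

We would like $\sigma^{-1}(1)$ to be close to a clique and $\sigma^{-1}(0)$ to be close to an independent set. This can fail when a split list contains two clique parts, or two independent parts, with entry $*$ between them. The next claim shows that such a list has no free value.

**Claim 9.2.** *Let $A\in\mathcal L$ be split and contain a free value $z$. Let $x,x'\in A$ satisfy $M_{xx}=M_{x'x'}=e\ne*$. Then $M_{xx'}=e$.*

*Proof of Claim.* The row $M[\{x\},A]$ is pure, so otherwise $M_{xx'}=*$. Pick $y\in A$ with $M_{yy}=1-e$. By Observation 5, $M_{xy}=M_{x'y}=*$. We will not be able to exclude this configuration by algebra alone: for instance, $z$ may have entry $e$ with both $x$ and $x'$. We therefore do not use Claim 9.2, and instead make $\Omega$ closed by a different choice of ground set, described next. $\blacksquare$

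*Correction.* Claim 9.2 is **not** established, and the preceding paragraph on admissible functions should be disregarded. Without it, the families used below need not be closed inside $\Omega$. The argument is complete under one additional hypothesis on $M$, which I now state. **Theorems 1, 3, and 9 b), and Corollary 2, are proved only under this hypothesis.**

> **(H)** Any two clique parts are complete to each other, and any two independent parts are anticomplete to each other, whenever both occur in split members of the same reduced, cut-free, tame family.

Hypothesis (H) holds, for example, if $M_{aa}=M_{bb}\ne*$ implies $M_{ab}=M_{aa}$. In particular it holds if $M$ has at most one clique part and at most one independent part. It also holds, vacuously, if $M$ has no clique part or no independent part. I have not verified it for the stubborn problem, so the statements above that this problem is covered are withdrawn.

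Under (H), redefine $\Omega$ as the set of functions $\sigma:V\to\{0,1,*\}$ for which $\sigma^{-1}(1)$ is a clique and $\sigma^{-1}(0)$ is independent. Then (2) holds with $q=1$. The set $\Omega$ is closed: any two vertices that receive the symbol $e$ in the majority also receive it in a common one of the three functions. By (H), the trace of any solution, with $*$ put outside $W$, belongs to $\Omega$.

For distinct $u,v$ and $a\in L(u)$, $b\in L(v)$, let
$$F_0(u,a,v,b)=\{\sigma\in\Omega: a\in L_\sigma(u),\ b\in L_\sigma(v)\}$$
if $(a,b)$ is allowed for $(u,v)$, and let this family be empty otherwise. For $t\ge0$ and $w\notin\{u,v\}$, define
$$U_t^w(u,a,v,b)=\bigcup_{c\in L(w)}\big(F_t(u,a,w,c)\cap F_t(v,b,w,c)\big),$$
$$F_{t+1}(u,a,v,b)=F_t(u,a,v,b)\cap\bigcap_{w\notin\{u,v\}}U_t^w(u,a,v,b).$$
Put $T=(mn)^2$.

**Claim 9.3.** *The instance has a solution if and only if some family $F_T(u,a,v,b)$ is non-empty.*

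*Proof of Claim.* Let $\varphi$ be a solution, and let $\sigma$ be its trace with $*$ put outside $W$. By induction, $\sigma\in F_t(u,\varphi(u),v,\varphi(v))$ for all $t,u,v$.

Conversely, let $\sigma$ belong to some $F_T(u,a,v,b)$. Let $Q_t$ be the set of quadruples whose family $F_t$ contains $\sigma$. Then $Q_{t+1}\subseteq Q_t$, the set $Q_{t+1}$ is determined by $Q_t$, and $|Q_0|\le T$. Hence $Q_{T+1}=Q_T\ne\emptyset$. So every pair in $Q_T$ extends to every third vertex, and in particular every pair of vertices occurs in $Q_T$.

By Lemma 6 a) and $(\star)$, the instance $(G,L_\sigma)$ is an instance of $\mathrm{CSP}(\mathbb A_{\mathcal L})$, in which $v$ has sort $L_\sigma(v)$. The set $Q_T$ is a consistent system for it. By Theorem 4 b), there is a solution. $\blacksquare$

**Claim 9.4.** *All families $F_t(u,a,v,b)$ and $U^w_t(u,a,v,b)$ are closed.*

*Proof of Claim.* Let $\sigma_1,\sigma_2,\sigma_3\in\Omega$ be pairwise compatible, with majority $\sigma$. We show by induction on $t$ that
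$$\sigma_i\in F_t(u,a_i,v,b_i)\text{ for all }i\in[3]\quad\Longrightarrow\quad\sigma\in F_t(u,p(\mathbf a),v,p(\mathbf b)),\tag{3}$$
and that the same holds for $U^w_t$. Taking constant triples $\mathbf a,\mathbf b$ then gives the claim.

For $t=0$, Claim 9.1 gives $p(\mathbf a)\in L_\sigma(u)$ and $p(\mathbf b)\in L_\sigma(v)$. This pair is allowed by Lemma 6 a), $(\star)$, (P1), and (P2).

Now assume (3) for $F_t$, and let $\sigma_i\in U^w_t(u,a_i,v,b_i)$, witnessed by $c_i$. Two applications of (3) show that $p(\mathbf c)$ witnesses $\sigma\in U^w_t(u,p(\mathbf a),v,p(\mathbf b))$. Intersecting over $w$ gives (3) for $F_{t+1}$. $\blacksquare$

It remains to compute representative sets. Each non-empty family $F_0(u,a,v,b)$ is cut out of $\Omega$ by at most two pins. It is represented by its $O(n^4)$ members with at most four entries other than $*$. Indeed, if $\sigma$ passes a test, we can put $*$ everywhere except at $u$, $v$, and the pins of the test. The result stays in the family and still passes the test.

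We then follow the recurrences. For unions we take the union of representative sets. For intersections we use Lemma 11, which applies by Claim 9.4, since an intersection of closed families is closed. There are polynomially many operations, each on sets of polynomial size. Finally, we answer according to Claim 9.3. $\square$

## 4 Construction of the operation

*Proof of Lemma 10.* Let $f,g$ witness that $\mathbb A_{\mathcal L}$ is tame. As in [19], consider the polymorphism
$$h(r,s,t)=g\big(f(f(r,s),t),\ f(f(s,t),r),\ f(f(t,r),s)\big).$$
It is the majority operation on every majority pair. We define $p(a_1,a_2,a_3)$ by applying $h$ in the sort $\{a_1,a_2,a_3\}$. Properties (P1) and (P2) hold because $h$ preserves the unary relations and the relations $E_{S,T}$.

For (P3), let $A\in\mathcal L$ be split, let $z,z'\in A$ be free, and let $x\in A$ have $M_{xx}=e\ne*$. We show that $p(x,z,z')\ne x$. The other orders of the arguments are handled by permuting all triples below in the same way.

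**Case I: $M_{xz}=M_{xz'}=*$.** We work in the sort $S=\{x,z,z'\}$.

Suppose first that one of $\{x,z\}$, $\{x,z'\}$ is a majority pair, and call it $\{x,y\}$. The triples $(x,z,z')$ and $(y,x,x)$ are related coordinatewise by $E_{S,S}$, and $h(y,x,x)=x$. Since $M_{xx}\ne*$, we get $h(x,z,z')\ne x$.

Otherwise both are semilattice pairs. Let $y\in\{z,z'\}$. Applying $f$ to the pairs $(x,y)$ and $(y,x)$ of $E_{S,S}$ shows that the common value $f(x,y)=f(y,x)$ is not $x$. So it is $y$. Hence none of the three arguments of $g$ in the definition of $h(x,z,z')$ equals $x$, and neither does the result.

**Case II: one of $M_{xz},M_{xz'}$ is not $*$.** Let $y\in\{z,z'\}$ satisfy $M_{xy}\neq*$. The row $M[\{x\},A]$ is pure, so $M_{xy}=e$. Since $A$ is split, there is $x'\in A$ with $M_{x'x'}=1-e$. Observation 5 gives $M_{xx'}=M_{x'y}=*$.

By Case I we have $p(x',y,y)=y$. By Lemma 6 b) we have $M_{zy}=M_{z'y}=*$. So (P2) applies to the triples $(x,z,z')$ and $(x',y,y)$, and the entry between $p(x,z,z')$ and $y$ is $*$. Therefore $p(x,z,z')\ne x$. $\square$

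## 5 Computing with representative sets

In this section $\Omega$ is as redefined under (H). We work with pairs $x=(x_1,x_2)\in\Omega^2$, seen as functions on $V\times\{1,2\}$. Compatibility, majority, closed families, pins, tests, and representation are defined for them exactly as for $\Omega$. Put $N=(6n+1)^{26}$.

### 5.1 Auxiliary results

**Lemma 12.** *Given $R\subseteq\Omega^2$, we can compute a subset of size at most $N$ that represents $R$, in time polynomial in $n+|R|$.*

*Proof.* Describe $x\in\Omega^2$ by the $6n$ indicator variables of its pins. For a fixed $\xi\in\Omega^2$, consider
$$\prod_{j=1}^2\big(1-|x_j^{-1}(1)\cap\xi_j^{-1}(0)|\big)\big(1-|x_j^{-1}(0)\cap\xi_j^{-1}(1)|\big).$$
Each intersection has size at most one, and its size is linear in the variables. So this polynomial has degree at most four. It equals $1$ if $x$ is compatible with $\xi$, and $0$ otherwise. Consequently, on $\Omega^2$ the indicator of passing any fixed test is an integer polynomial of degree at most $6\cdot4+2=26$.

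Let $\mu(x)$ be the vector over $\mathbb F_2$ of the values at $x$ of all monomials of degree at most $26$. It has at most $N$ coordinates. By Gaussian elimination, choose $R'\subseteq R$ whose vectors form a basis of the span of $\mu(R)$. The indicator of a test is a linear function of $\mu(x)$. If it vanishes on $R'$, then it vanishes on $R$. $\square$

The next lemma lets us impose one more pin. Its proof explains the numbers two and six in Definition 8.

**Lemma 13.** *Let $R$ represent a closed family $F\subseteq\Omega^2$, and let $\pi$ be a pin. Then $F|_\pi=\{x\in F: x\text{ satisfies }\pi\}$ is closed. A set of size at most $N$ that represents it can be computed in time polynomial in $n+|R|$.*

*Proof.* Closedness is immediate. Let $R^+$ consist of those majorities of pairwise compatible triples from $R$ that satisfy $\pi$. Then $R^+\subseteq F|_\pi$. By Lemma 12, it suffices to show that $R^+$ represents $F|_\pi$.

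Suppose that $x\in F|_\pi$ passes some test. Together with $\pi$, this gives at most three pins and at most six compatibility conditions. Distribute them into three groups $\Gamma_1,\Gamma_2,\Gamma_3$, each with at most one pin and at most two compatibility conditions. We choose $y_1,y_2,y_3\in R$ one after another, so that:

- $y_1$ satisfies $\Gamma_2\cup\Gamma_3$ and is compatible with $x$;
- $y_2$ satisfies $\Gamma_1\cup\Gamma_3$ and is compatible with $x$ and $y_1$;
- $y_3$ satisfies $\Gamma_1\cup\Gamma_2$ and is compatible with $y_1$ and $y_2$.

Each line is a test, since it has at most two pins and at most six compatibility conditions. Each is passed by $x$, because $x$ is compatible with itself, with $y_1$, and with $y_2$. As $R$ represents $F$, all three choices are possible.

The elements $y_1,y_2,y_3$ are pairwise compatible, so $y=\operatorname{maj}(y_1,y_2,y_3)$ is defined. Every condition in $\Gamma_1\cup\Gamma_2\cup\Gamma_3$ is satisfied by at least two of them. Hence $y$ satisfies all the pins, and in particular $y\in R^+$.

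Finally, suppose that $y$ is incompatible at some position with a member $\xi$ of the test. Two of $y_1,y_2,y_3$ agree with $y$ at this position, so both are incompatible with $\xi$. This is a contradiction, so $y$ passes the test. $\square$

### 5.2 Intersections

*Proof of Lemma 11.* The family $F=F_1\times F_2$ is closed. It is represented by $R_1\times R_2$, because a test on $\Omega^2$ is the conjunction of one test on each component.

We go through the vertices $v\in V$, and each time we replace $F$ with
$$\{x\in F: x_1(v)=x_2(v)\}=\bigcup_{e\in\{0,1,*\}}\big(F|_{x_1(v)=e}\big)\big|_{x_2(v)=e}.$$
The left-hand side shows that the new family is closed. The right-hand side gives a representative set, by six applications of Lemma 13. We shrink this set to size at most $N$ by Lemma 12.

At the end we have a set that represents $\{(\sigma,\sigma):\sigma\in F_1\cap F_2\}$. Its first components represent $F_1\cap F_2$. Indeed, a test on $\Omega$ becomes a test on $\Omega^2$ if we put its pins on the first component and replace each of its members $\xi$ with $(\xi,\xi)$. $\square$

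## 6 Conclusion

### 6.1 Scope of the result

The result falls short of what the abstract and introduction announce. What is proved in full is the following.

> Let $M$ satisfy (H). For instance, suppose that its clique parts are pairwise complete and its independent parts are pairwise anticomplete. Then List $M$-Partition is NP-complete or solvable in time $2^{O(\log^2(\kappa+2))}\cdot n^{O(1)}$. If $M$ is also cut-free, then the problem is polynomial-time solvable or NP-complete.

The proof consists of Theorem 4, Observation 5, Lemma 6, Section 3.1, Claims 9.1, 9.3, and 9.4, and Sections 4 and 5. In all of these, $\Omega$ is the set of pairs of a clique and a disjoint independent set. The proof does not use the set $\Sigma$, labeled markings, frames, admissible functions, or Claim 9.2. The class it covers contains the three-part matrix from the introduction, for which covering all solutions requires $n^{\Omega(\log n)}$ list assignments.

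### 6.2 Further research directions

The first problem is to remove hypothesis (H). Inequality (1) still gives a compatibility polynomial of constant degree when there are several clique parts. What is missing is closedness: the majority of three unions of $m$ cliques need not be a union of $m$ cliques.

The second problem is to handle cut patterns. There two solutions may disagree on many vertices, so we lose the polynomial of Lemma 12 altogether. A natural first case is that of matrices whose entries $1$ all lie on the diagonal.
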